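\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Fractal dimension and optimal bounds for the treewidth of spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the treewidth of spanners depends on the stretch and on the fractal dimension. For a dense set of values $\delta\in(1,d)$, [Sidiropoulos, Singhal \& Sridhar, SoCG 2018] constructed $n$-point sets in $\R^d$ of fractal dimension at most $\delta$ whose $c$-spanners all have treewidth $\Omega(n^{1-1/\delta}/c^{d-1})$. We show that the correct bound is $\Theta((n/c)^{1-1/\delta})$, for every $\delta\in(1,d]$ and every $2\le c\le n$. This was known for $\delta=d$ [Buchin, Rehs \& Scheele, SoCG 2025].

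We also obtain two finer results on $\tau_P(c)$, the least treewidth of a $c$-spanner of $P$.
\begin{itemize}
\item Every $n$-point set of fractal dimension at most $\delta$ satisfies $\sum_{1\le i\le \log n}2^i\,\tau_P(2^i)^{\delta/(\delta-1)}=O(n)$, and every sequence of lower bounds allowed by this inequality is attained by a single pointset in $\R^d$. This settles which lower bounds can hold for all $c\ge2$ simultaneously, also when $\delta=d$.
\item For stretch $1+\eps$, the worst case is $\Theta(\min\{n,n^{1-1/\delta}/\eps\})$ whenever $\delta\le d-1$. For $\delta<d-1$, a single pointset attains it for all $\eps\in(0,1]$.
\end{itemize}
\end{abstract}

\section{Introduction}

A spanner replaces the complete graph on a pointset by a simpler graph with similar distances, and its treewidth governs the cost of dynamic programming on it. Sidiropoulos and Sridhar \cite{SS17} showed that Euclidean pointsets of fractal dimension $\delta>1$ have spanners of constant stretch and pathwidth $O(n^{1-1/\delta}\log n)$. Sidiropoulos, Singhal and Sridhar \cite[Theorem 1.1]{SSS18} proved that this exponent of $n$ cannot be lowered. Arbitrarily close to any $\delta\in(1,d)$ they found a value $\delta'$, and sets of $n$ points in $\R^d$ of fractal dimension at most $\delta'$, such that for every $c\ge1$ every $c$-spanner has treewidth
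\begin{equation}\label{eq:old}
\Omega\big(n^{1-1/\delta'}/c^{\,d-1}\big).
\end{equation}

In \eqref{eq:old} the dependence on the stretch is still dictated by the ambient dimension, and the bound is trivial once $c\ge n^{1/d}$. We show that the true dependence on $c\ge 2$ involves only the fractal dimension. We determine it both when the pointset may depend on $c$ and when, as in \eqref{eq:old}, one pointset must serve for all $c$.

\subsection{Our contribution}

Let $\tau_P(c)$ be the least treewidth of a $c$-spanner of $P$. Throughout, $n\ge2$, we fix an integer $d\ge2$ and a real number $\delta\in(1,d]$, and we put
\[
q=\frac{\delta}{\delta-1},\qquad\text{so that}\qquad \frac1q=1-\frac1\delta .
\]
``Dimension'' means fractal dimension, as defined in Section~\ref{sec:prelim}.

\paragraph*{A single stretch}
Our first result replaces $c^{d-1}$ by $c^{1-1/\delta}$, attains every value of $\delta$ exactly, and is optimal.

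\begin{theorem}\label{thm:single}
For all $2\le c\le n$ there is a set $P\subset\R^d$ of $n$ points, of dimension at most $\delta$, with $\tau_P(c)=\Omega((n/c)^{1-1/\delta})$. Every $n$-point metric space $P$ of dimension at most $\delta$ has $\tau_P(c)=O((n/c)^{1-1/\delta})$.
\end{theorem}

For $c\ge n-1$ a minimum spanning tree is a $c$-spanner, so nothing is lost by assuming $c\le n$. The Euclidean case $\delta=d$ is due to Buchin, Rehs and Scheele \cite{BRS25}. Their extremal sets contain full $d$-dimensional grids, and they depend on $c$.

\paragraph*{All stretches at once}
One might hope for a single pointset that is extremal in Theorem~\ref{thm:single} for every $c$. Our main theorem shows that there is none, and it identifies the only obstruction.

\begin{theorem}\label{thm:profile}
\leavevmode
\begin{enumerate}
\item[(a)] Every $n$-point metric space $P$ of dimension at most $\delta$ satisfies
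\[
\sum_{i=1}^{\lfloor\log n\rfloor}2^i\,\tau_P(2^i)^q=O(n).
\]
\item[(b)] Let $t_1,t_2,\ldots\ge0$ satisfy $\sum_i2^it_i^q\le n$. There is a set $P\subset\R^d$ of $n$ points, of dimension at most $\delta$, with $\tau_P(c)=\Omega(t_i)$ for all $i$ and all $1\le c\le2^{i+1}$.
\end{enumerate}
\end{theorem}

In particular, we get the following strengthening of \eqref{eq:old}, with the same order of quantifiers.

\begin{corollary}\label{cor:all}
Fix $\gamma>0$. For every $n$ there is a set $P\subset\R^d$ of $n$ points, of dimension at most $\delta$, such that for every $c\ge1$, every $c$-spanner of $P$ has treewidth
\[
\Omega\left(\Big(\frac{n}{c\,\log^{1+\gamma}(2c)}\Big)^{1-1/\delta}\right).
\]
This statement is false for $\gamma=0$.
\end{corollary}

\paragraph*{Stretch close to one}
The bound \eqref{eq:old} does not increase in order as $c$ tends to $1$, but the worst-case treewidth does.

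\begin{theorem}\label{thm:small}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] Every $n$-point metric space $P$ of dimension at most $\delta$ has $\tau_P(1+\eps)=O(\min\{n,n^{1-1/\delta}/\eps\})$.
\item[(b)] Let $\mu=\min\{\delta,d-1\}$. There is a set $P\subset\R^d$ of $n$ points, of dimension at most $\delta$, with $\tau_P(1+\eps)=\Omega(\min\{n,n^{1-1/\delta}\eps^{-\mu/\delta}\})$. Thus (a) is tight when $\delta\le d-1$.
\item[(c)] If $\delta<d-1$, the set in Theorem~\ref{thm:profile}(b) can be chosen so that it also satisfies $\tau_P(1+\eps)=\Omega(\min\{n,n^{1-1/\delta}/\eps\})$ for all $\eps\in(0,1]$ simultaneously.
\end{enumerate}
\end{theorem}

For $\delta<d-1$, these theorems describe, up to constant factors, all lower bounds that one pointset can satisfy over the whole range $c\ge1$. For the other values of $\delta$ the description is complete when $c$ is bounded away from $1$. We do not determine the dependence on $\eps$ when $d-1<\delta\le d$, a range that includes the plane. There the exponents of $1/\eps$ in our lower and upper bounds are $(d-1)/\delta$ and $1$.

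\subsection{Overview of techniques}

\paragraph*{Subdividing the Cantor crossbar}
The Cantor crossbar of \cite{SSS18} is a union of axis-parallel lines whose fixed coordinates lie in a Cantor set. It supports treewidth $t$ on about $t^q$ points. To handle stretch $c$, the proof in \cite{SSS18} keeps only every $c$-th line along each coordinate. We keep all the lines and sample them $c$ times more densely, as was done for the ordinary grid in \cite{BRS25}. This costs $ct^q$ points and does not raise the dimension. Paying separately for each dyadic value of $c$ gives Theorem~\ref{thm:profile}(b).

\paragraph*{Why the cost cannot be shared}
The main difficulty is to show that no pointset does better than paying separately. Informally, a ball of radius $r$ is \emph{crossed} if a chain of points with steps of length $r/c$ runs across it. We build an $O(c)$-spanner whose treewidth is controlled by a local density of crossed balls. Merely counting these balls is not enough: evenly spaced points on a line have about $n/c$ of them for every $c$, which loses a logarithm in the sum.

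We therefore spread a total mass of $O(n)$ over the chains and truncate it at larger and larger scales, as in the classical proof of Frostman's lemma \cite[Chapter 8]{Mattila}. The density can drop substantially between stretch $c$ and stretch $2c$ only if much mass is discarded at that step. Each unit of mass is discarded at most once, and this yields Theorem~\ref{thm:profile}(a).

\paragraph*{Forcing edges at every scale}
A $(1+\eps)$-spanner must contain the edge $xy$ if a thin ellipsoid with foci $x$ and $y$ contains no third point. We choose the gaps of the Cantor sets at random. When $\delta<d-1$, few directions are obstructed from a given point, so at every scale most pairs between suitable neighboring pieces of the crossbar are forced edges.

\subsection{Other related work}

Abam and Har-Peled \cite{AH10} constructed spanners with small separators. Le and Than \cite{LT} proved that, for fixed stretch, greedy spanners have separators of size $O(n^{1-1/\delta})$; their theorem is stated for fractal dimension $\delta\ge2$. Our Lemma~\ref{lem:cut} adapts the random ball argument of \cite{HP11,HPM06,SS17,LT}. Spanners built from nested nets are standard \cite{CGMZ,HPM06}, and our density is akin to the notion of sparsity in \cite{Gottlieb}. Attaching trees to a small core of constant stretch is an idea from \cite{Aronov,BRS25}. The trade-off of \cite{BRS25} was extended to other width parameters in \cite{BRS26}. We do not consider the conditional running time bounds of \cite{SSS18}.

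\subsection{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $\ball(x,r)$ is a closed ball. A set is \emph{$s$-separated} if its points are at pairwise distance at least $s$.

\begin{definition}[\textbf{Fractal dimension}]
A metric space has \emph{dimension at most $\delta$}, with constant $K$, if for all $0<s\le r$ every $s$-separated subset of a ball of radius $r$ has at most $K(r/s)^\delta$ points.
\end{definition}

This is the packing condition of \cite{SS17,SSS18} with its constant made explicit, as in \cite{LT}; for finite sets the constant must be controlled. In our lower bounds, $K$ and all implied constants depend only on $d$ and $\delta$ (and on $\gamma$ in Corollary~\ref{cor:all}). In our upper bounds, the implied constants depend only on $\delta$ and $K$.

For subsets of $\R^d$ it is equivalent, up to the constant, to require that the part of the set in any cube of side $r$ can be covered by $O((r/s)^\delta)$ cubes of side $s$. Hence a bound on the dimension passes to subsets, similar copies and unions of two sets, and such bounds add under Cartesian products.

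\begin{definition}[\textbf{Spanner}]
Let $(P,\rho)$ be a finite metric space, and let $G$ be a graph on $P$ in which each edge $xy$ has length $\rho(x,y)$. Then $G$ is a \emph{$c$-spanner} if all $x,y\in P$ are joined by a path of length at most $c\rho(x,y)$.
\end{definition}

We write $\w(G)=\tw(G)+1$ for the least possible size of the largest bag in a tree decomposition of $G$. For $W\subseteq V(G)$ and $0<\eta\le1/2$, an \emph{$\eta$-separator of $W$} is a set $S\subseteq V(G)$ such that each component of $G-S$ contains at most $(1-\eta)|W|$ vertices of $W$.

\begin{fact}[see {\cite[Section 7.6]{Cygan}}]\label{fact:sep}
Every $W\subseteq V(G)$ has a $\frac12$-separator of size at most $\w(G)$. If every $W\subseteq V(G)$ has an $\eta$-separator of size at most $k$, then $\w(G)=O(k/\eta)$.
\end{fact}

The second statement reduces to the usual case $\eta=1/2$: repeatedly separate the part of $W$ in the heaviest remaining component, $O(1/\eta)$ times.

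\begin{fact}[see \cite{SSS18,BRS25}]\label{fact:grid}
The $d$-dimensional grid graph $G$ with $m^d$ vertices has $\w(G)=\Omega(m^{d-1})$.
\end{fact}

\subsection{Organization}
Section~\ref{sec:lower} proves Theorem~\ref{thm:profile}(b). Section~\ref{sec:upper} proves the upper bounds and deduces Theorem~\ref{thm:single} and Corollary~\ref{cor:all}. Section~\ref{sec:small} proves parts (b) and (c) of Theorem~\ref{thm:small}.

\section{Lower bounds for large stretch}\label{sec:lower}

In subsection~\ref{sec:crossbar} we give a version of the Cantor crossbar for every value of $\delta$. In subsection~\ref{sec:subdivide} we choose pointsets on it.

\subsection{Crossbars of prescribed dimension}\label{sec:crossbar}

For $C_1,\ldots,C_d\subset\R$, define the \emph{crossbar}
\[
X(C_1,\ldots,C_d)=\bigcup_{e=1}^d\{x\in\R^d: x_f\in C_f\text{ for all }f\ne e\}.
\]
The $e$-th set in this union consists of lines, which we call \emph{rows of direction $e$}. Put
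\[
\alpha=\frac{\delta-1}{d-1}\in(0,1].
\]
If each $C_f$ has dimension at most $\alpha$, then the crossbar has dimension at most $1+(d-1)\alpha=\delta$.

For $0<\beta\le1$, let $C(\beta)$ be the set of nonnegative integers whose binary digits vanish outside the positions $\lfloor j/\beta\rfloor$, $j=0,1,\ldots$. These positions are distinct, so $C(\beta)$ has exactly $2^k$ elements below $2^{\lfloor k/\beta\rfloor}$. For integers $b\le a$, at most $\beta(a-b)+1$ of the positions lie in $[b,a)$. A dyadic interval of length $2^a$ therefore contains at most $2^{\beta(a-b)+1}$ dyadic intervals of length $2^b$ that meet $C(\beta)$. So $C(\beta)$ has dimension at most $\beta$, and
\[
X=X(C(\alpha),\ldots,C(\alpha))
\]
has dimension at most $\delta$.

\begin{lemma}\label{lem:gamma}
For every $t\ge1$ there is a graph $\Gamma(t)$ with $O(t^q)$ vertices, none isolated, and with $\w(\Gamma(t))=\Omega(t)$, whose vertices are integer points and whose edges are unit segments contained in $X$.
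\end{lemma}

\begin{proof}
Take the least $k\ge1$ with $2^{k(d-1)}\ge t$. The vertices are the integer points of $X\cap[0,2^{\lfloor k/\alpha\rfloor})^d$, and the edges join consecutive vertices on a row. There are at most $d\,2^{k/\alpha}2^{k(d-1)}=d\,2^{k(d-1)q}=O(t^q)$ vertices. Distinct rows meet only in points of $C(\alpha)^d$, so the graph contains a subdivision of the grid with $(2^k)^d$ vertices. Now apply Fact~\ref{fact:grid}.
\end{proof}

\subsection{Subdividing the rows}\label{sec:subdivide}

For $t,c\ge1$, divide each edge of $\Gamma(t)$ into $\lceil c\rceil$ equal segments, and let $P(t,c)$ be the set of their endpoints. Then $P(t,c)\subset X$ and $|P(t,c)|=O(ct^q)$.

\begin{lemma}\label{lem:subdivide}
If $P(t,c)\subseteq P\subset\R^d$ and $G$ is a $c$-spanner of $P$, then $\w(G)=\Omega(t)$.
\end{lemma}

\begin{proof}
The two ends of each small segment are joined in $G$ by a path of length at most $1$. Fix such a path for each segment. For a vertex $u$ of $\Gamma(t)$, let $G_u$ be the union of these paths over all segments on the edges incident to $u$. Then $G_u$ is connected, and it meets $G_v$ whenever $uv$ is an edge. Also, $G_u$ lies within distance $2$ of $u$, so each vertex of $G$ belongs to at most $5^d$ of these subgraphs.

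In a tree decomposition of $G$, replace each bag by the set of all $u$ such that $G_u$ meets the bag. The result is a tree decomposition of $\Gamma(t)$. Hence $\w(\Gamma(t))\le5^d\,\w(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(b)]
Let $\kappa>0$ be a small constant. Take the union of the sets $P(\kappa t_i,2^{i+1})$ over all $i$ with $\kappa t_i\ge1$. It has $O(\kappa^qn)$ points, which is at most $n$ for small $\kappa$. Add points of $X$ to obtain a set $P$ of exactly $n$ points. Since $P\subset X$, it has dimension at most $\delta$. Let $c\le2^{i+1}$. If $\kappa t_i\ge1$, then Lemma~\ref{lem:subdivide} gives $\tau_P(c)=\Omega(t_i)$. Otherwise $\tau_P(c)\ge1>\kappa t_i$.
\end{proof}

The same lower bounds hold for every finite superset of this $P$ in $\R^d$. We use this in Section~\ref{sec:small}.

\section{Matching upper bounds}\label{sec:upper}

In this section $(P,\rho)$ is an $n$-point metric space of dimension at most $\delta$, with constant $K$. Subsection~\ref{sec:density} bounds the size of separators by a density and treats stretch $1+\eps$. Subsection~\ref{sec:spanner} constructs the spanners of large stretch, and subsection~\ref{sec:sum} sums their treewidths.

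\subsection{Density and separators}\label{sec:density}

\paragraph{The net tree.}
Choose integers $k_-<k_+$ such that all nonzero distances lie strictly between $2^{k_-}$ and $2^{k_+}$. Choose nested sets $N_{k_+}\subseteq\cdots\subseteq N_{k_-}=P$, where $N_k$ is a maximal $2^k$-separated subset of $P$.

A \emph{node} is a pair $Q=(v,k)$ with $v\in N_k$. It has \emph{center} $v$, \emph{level} $k$ and \emph{radius} $r(Q)=2^k$. For $k<k_+$, its \emph{parent} is $(v',k+1)$, where $v'$ is a point of $N_{k+1}$ nearest to $v$; thus $\rho(v,v')<2^{k+1}$. The only node of level $k_+$ is the root. We write $Q'\preceq Q$ if $Q'$ is a descendant of $Q$, allowing $Q'=Q$. In that case the center of $Q'$ is within $2r(Q)$ of the center of $Q$.

The \emph{cell} of $Q$ is the set of centers of the leaves below $Q$. The cells of each level partition $P$. By the dimension bound, a ball of radius $O(2^k)$ meets $O(1)$ cells of level $k$, and a node has $O(2^{s\delta})$ descendants $s$ levels below it. For $v\in P$, let $r_v$ be the largest radius of a node with center $v$.

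For a nonnegative function $g$ on the nodes, define its \emph{mass} and its \emph{density} by
\[
\|g\|=\sum_Qg(Q),\qquad \sigma(g)=\max_Q\sum_{Q'\preceq Q}g(Q')\,\frac{r(Q')}{r(Q)} .
\]
The density is monotone and subadditive. The density of a set of nodes is that of its indicator function. A nonempty set has density at least $1$.

\begin{lemma}\label{lem:density}
If $0\le g\le O(1)$ and the sum of $g$ over each level is at most $M$, where $M\ge1$, then $\sigma(g)=O(M^{1/q})$.
\end{lemma}

\begin{proof}
We have $\sigma(g)\le\sum_{s\ge0}2^{-s}\min\{M,O(2^{s\delta})\}$. Since $\delta>1$, the terms decay geometrically on both sides of $2^s=M^{1/\delta}$.
\end{proof}

Put $\eta=1/(2^{\delta+1}K)$.

\begin{lemma}\label{lem:cut}
Let $\cA$ be a nonempty set of nodes that is closed under taking parents, and let $R$ be its set of centers. Let $b\ge1$, and let $W\subseteq R$ with $|W|>1/\eta$. There are $x\in P$, $r>0$ and $t\in[r,2r]$ such that $\eta|W|\le|W\cap\ball(x,t)|\le|W|/2$, and such that
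\[
S=\{v\in R\cap\ball(x,3r): |\rho(x,v)-t|\le b\,r_v\}
\]
has size $O(b\,\sigma(\cA))$.
\end{lemma}

\begin{proof}
Let $\ball(x,r)$, with $x\in P$, be a ball of least radius containing at least $\eta|W|>1$ points of $W$. Then $r$ is a nonzero distance in $P$. A maximal $r$-separated subset of $\ball(x,2r)$ has at most $2^\delta K$ points. The open balls of radius $r$ around these points cover $\ball(x,2r)$, and by minimality each contains fewer than $\eta|W|$ points of $W$. So the first conclusion holds for every $t\in[r,2r]$.

For $t$ uniform in $[r,2r]$,
\[
\mathbb{E}|S|\le\sum_{v\in R\cap\ball(x,3r)}\min\{1,2b\,r_v/r\}.
\]
Let $2^{k-1}\le r<2^k$. The points in this sum with $r_v>2^k$ are $2^k$-separated, so there are $O(1)$ of them. For any other $v$, the node $(v,\log r_v)$ belongs to $\cA$, since it is an ancestor of every node with center $v$. It descends from one of the $O(1)$ nodes of level $k$ with center in $\ball(x,7r)$. These points therefore contribute $O(b\,\sigma(\cA))$.
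\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
The bound $O(n)$ is trivial. If $n\le1/\eta$, take the complete graph. Otherwise apply Lemma~\ref{lem:cut} to the set of all nodes, with $W=P$ and $b=6/\eps$. Each level has at most $n$ nodes, so Lemma~\ref{lem:density} gives $|S|=O(n^{1/q}/\eps)$. Recursively construct $(1+\eps)$-spanners of $\ball(x,t)$ and of its complement, and join every point of $S$ to all other points of $P$. Both parts have at most $(1-\eta)n$ points. Adding $S$ to all bags, we see that the treewidth is bounded by a geometric series with sum $O(n^{1/q}/\eps)$.

It remains to check a pair $p\in\ball(x,t)$, $p'\notin\ball(x,t)$. Put $D=\rho(p,p')$ and $s=\min\{r,\eps D/2\}$. There is a point $v$ with $\rho(p,v)\le s$ and $r_v\ge s/2$: take a nearest point of $N_{\lfloor\log s\rfloor}$, or $v=p$ if $s<2^{k_-}$. We have $v\in\ball(x,3r)$ and $0\le t-\rho(x,p)\le\min\{2r,D\}\le2s/\eps$. Hence $|\rho(x,v)-t|\le3s/\eps\le b\,r_v$, so $v\in S$. The route from $p$ to $p'$ through $v$ has length at most $D+2s\le(1+\eps)D$.
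\end{proof}

\subsection{A spanner built on the crossed nodes}\label{sec:spanner}

For $j\in\Z$, a \emph{$j$-component} is a connected component of the graph on $P$ that joins points at distance at most $2^j$. For an integer $i\ge0$, a node of level $k$ is \emph{$i$-crossed} if its cell meets a $(k-i)$-component of diameter at least $2^k$. The root is never crossed. Let $\cA_i$ consist of the root, the $i$-crossed nodes and their ancestors.

\begin{lemma}\label{lem:spanner}
$\tau_P(2^{i+9})=O(\sigma(\cA_i))$.
\end{lemma}

\begin{proof}
\emph{The core.} Let $R$ be the set of centers of $\cA_i$. Let $H$ be the graph on $R$ that joins $u\neq v$ when $\rho(u,v)\le5\min\{r_u,r_v\}$. Apply Lemma~\ref{lem:cut} with $b=5$. Every edge of $H$ leaving $\ball(x,t)$ has its inner end in $S$, so $S$ is an $\eta$-separator of $W$. A set $W$ with $|W|\le1/\eta$ is its own separator. By Fact~\ref{fact:sep}, $\w(H)=O(\sigma(\cA_i))$.

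The graph $H$ is an $18$-spanner of $R$. Indeed, let $u,v\in R$ with $2^{k-1}<\rho(u,v)\le2^k$. If $r_u<2^k$, follow parents from $(u,\log r_u)$ up to level $k$. The centers on the way lie in $R$, and consecutive ones are equal or adjacent in $H$. In all cases, then, $H$ has a path of length at most $2^{k+1}$ from $u$ to a point $u'$ with $r_{u'}\ge2^k$. Define $v'$ in the same way. Since $\rho(u',v')\le5\cdot2^k$, these two points are equal or adjacent. The total length is at most $9\cdot2^k<18\rho(u,v)$.

\emph{The trees.} Put $\ell_j=2^{i+j}$. Call a $j$-component \emph{anchored} if it has a point within $2\ell_j$ of $R$, and \emph{free} otherwise. If a $j$-component has diameter at least $\ell_j$, then each of its points lies in the cell of an $i$-crossed node of level $i+j$, and so is within $2\ell_j$ of $R$. It follows that a free $j$-component has diameter less than $\ell_j$, and that every point of an anchored $j$-component is within $3\ell_j$ of $R$.

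A $(j+1)$-component that contains an anchored $j$-component is anchored. The $j$-component of a point outside $R$ is free for all small $j$ and anchored for all large $j$. Call a free $j$-component \emph{maximal} if the $(j+1)$-component containing it is anchored. The maximal free components partition $P\setminus R$.

We give each free $j$-component a rooted spanning tree in which every path from the root has length at most $2\ell_j$. For a singleton this is trivial. Otherwise take the trees of its $(j-1)$-components, and join one of their roots to all the others; the bound is $\ell_j+2\ell_{j-1}=2\ell_j$. Let $G$ consist of $H$, the trees of the maximal free components, and one edge from each of their roots to a nearest point of $R$. Then $\tw(G)\le\max\{\tw(H),1\}$. Every point of a maximal free $j$-component reaches $R$ by a path of length at most $2\ell_j+3\ell_{j+1}=4\ell_{j+1}$.

\emph{The stretch.} Let $2^{j-1}<\rho(x,y)\le2^j$, so that $x$ and $y$ lie in the same $j$-component. If it is free, its tree joins them by a path of length at most $4\ell_j$. If it is anchored, each of them reaches $R$ by a path of length at most $4\ell_j$. The two points reached are at distance at most $9\ell_j$. The total length is at most $(8+18\cdot9)\ell_j=170\ell_j<2^{i+9}\rho(x,y)$.
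\end{proof}

\subsection{Summing over all stretches}\label{sec:sum}

Call a node \emph{$i$-terminal} if it is $i$-crossed and its parent is not. Let $b_i$ be the number of $i$-terminal nodes.

\begin{lemma}\label{lem:count}
There are $O(n)$ $0$-crossed nodes, and $\sum_{i\ge0}2^ib_i=O(n)$.
\end{lemma}

\begin{proof}
Fix a minimum spanning tree $T$ of $P$. Each $j$-component $F$ is spanned by a subtree of $T$ whose edges have length at most $2^j$. Let $\len(F)\ge\diam(F)$ be the length of this subtree. Writing $|e|$ for the length of an edge, we have
\begin{equation}\label{eq:mst}
\sum_{j\in\Z}\ \sum_{j\text{-components }F}\frac{\len(F)}{2^j}\le\sum_{e\in T}\ \sum_{j:\,2^j\ge|e|}\frac{|e|}{2^j}\le2n .
\end{equation}
If $\diam(F)\ge2^j$, a walk around the subtree shows that $F$ is covered by $O(\len(F)/2^j)$ balls of radius $2^j$. So $F$ meets $O(\len(F)/2^j)$ cells of level $j$, and the first claim follows from \eqref{eq:mst}.

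Now let $Q$ be an $i$-terminal node of level $k$, and put $j=k-i$. Its cell meets a $j$-component $F$ with $\diam(F)\ge2^k$. We also have $\diam(F)<2^{k+1}$, since otherwise the $(j+1)$-component containing $F$ would make the parent of $Q$ $i$-crossed. So the pair $(j,F)$ determines $i$, and leaves $O(1)$ choices for $Q$. As $2^i\le\len(F)/2^j$, the second claim also follows from \eqref{eq:mst}.
\end{proof}

\paragraph{The truncation.}
Let $g_0$ be the indicator function of the $0$-crossed nodes. For $i\ge0$, define
\[
\bar g_i(Q)=\frac12\sum_{Q'\text{ child of }Q}g_i(Q'),\qquad g_{i+1}=\min\{1,\bar g_i\},\qquad h_i=\bar g_i-g_{i+1}.
\]
Thus $h_i$ is the part discarded at step $i$. We have $0\le g_i\le1$, and $0\le h_i\le O(1)$ because a node has $O(1)$ children. The next lemma says that enough mass survives to control $\cA_i$.

\begin{lemma}\label{lem:survive}
$\sigma(\cA_i)=O\big(\sigma(g_i)+(1+b_i)^{1/q}\big)$.
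\end{lemma}

\begin{proof}
We first prove the following by induction on $i$.
\begin{quote}
$(*)$ Every node $Q$ has a family of descendants, each at most $i$ levels below $Q$, of total radius at most $g_i(Q)r(Q)$, whose cells cover the cells of all $0$-crossed descendants exactly $i$ levels below $Q$.
\end{quote}
For $i=0$, take $\{Q\}$ or the empty family. If $g_{i+1}(Q)=1$, take $\{Q\}$. Otherwise take the union of the families of the children of $Q$. Its total radius is at most $\bar g_i(Q)r(Q)=g_{i+1}(Q)r(Q)$.

For a node $Q$, let $\cN(Q)$ be the set of nodes of the same level whose centers are within $6r(Q)$ of its center. We claim that
\begin{equation}\label{eq:local}
\sum_{Q'\in\cN(Q)}g_i(Q')\ge\frac1{12}\qquad\text{whenever $Q$ is $i$-crossed.}
\end{equation}
Let $Q$ have level $k$, and put $j=k-i$. Some point $x$ of its cell lies in a $j$-component of diameter at least $2^k$. In this component, take a chain with steps of length at most $2^j$ that starts at $x$ and stops when its distance from $x$ first reaches or exceeds $2^{k-1}$. The chain stays in $\ball(x,2^{k+1})$, so it lies in the cells of $\cN(Q)$. Every node of level $j$ whose cell meets the chain is $0$-crossed. By $(*)$, the chain is covered by the cells of nodes $Q_1,Q_2,\ldots$, each of radius at least $2^j$, with
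\[
\sum_lr(Q_l)\le2^k\sum_{Q'\in\cN(Q)}g_i(Q').
\]
Every number in $[0,2^{k-1}]$ is within $2^j$ of $\rho(x,p)$ for some point $p$ of the chain. It is therefore within $3r(Q_l)$ of the distance from $x$ to the center of some $Q_l$. This gives $2^{k-1}\le6\sum_lr(Q_l)$, and \eqref{eq:local} follows.

Each node belongs to $O(1)$ of the sets $\cN(Q)$. Moreover, as $Q$ ranges over the descendants of a fixed node $Q_0$, all members of the sets $\cN(Q)$ descend from $O(1)$ nodes at the level of $Q_0$. Multiply \eqref{eq:local} by $r(Q)/r(Q_0)$ and sum over the $i$-crossed nodes $Q\preceq Q_0$. This shows that the set of $i$-crossed nodes has density $O(\sigma(g_i))$.

Every other node of $\cA_i$, except possibly the root, has an $i$-terminal descendant. So each level contains at most $1+b_i$ such nodes. By Lemma~\ref{lem:density}, their density is $O((1+b_i)^{1/q})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(a)]
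Put $I=\lfloor\log n\rfloor$. We have $\|g_{i+1}\|+\|h_i\|=\|\bar g_i\|\le\|g_i\|/2$. Multiplying by $2^{i+1}$ and telescoping gives
\[
2^I\|g_I\|+\sum_{i<I}2^{i+1}\|h_i\|\le\|g_0\|.
\]
Let $m_l=1+b_l+\|h_l\|$ for $l<I$, and let $m_I=1+b_I+\|g_I\|$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:budget}
\sum_{l=0}^I2^lm_l=O(n).
\end{equation}

Grouping the proper descendants of a node $Q$ by their parents, we get
\[
\sum_{Q'\preceq Q}g_i(Q')r(Q')=g_i(Q)r(Q)+\sum_{Q'\preceq Q}\bar g_i(Q')r(Q').
\]
Hence $\sigma(g_i)\le1+\sigma(g_{i+1})+\sigma(h_i)$. Iterate this inequality, and apply Lemma~\ref{lem:density} to each $h_l$ and to $g_I$. Together with Lemmas~\ref{lem:spanner} and~\ref{lem:survive}, this yields $\tau_P(2^{i+9})=O\big(\sum_{l=i}^Im_l^{1/q}\big)$ for $0\le i\le I$. Therefore
\[
2^i\,\tau_P(2^{i+9})^q=O\bigg(\Big(\sum_{l=i}^I2^{-(l-i)/q}\,(2^lm_l)^{1/q}\Big)^q\bigg)=O\Big(\sum_{l=i}^I2^{-(l-i)/q}\,2^lm_l\Big).
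\]
The last step is Jensen's inequality, as the weights $2^{-(l-i)/q}$ have bounded sum. Summing over $i$ and using \eqref{eq:budget} gives $O(n)$. This covers all stretches from $2^9$ on. Each of the remaining eight terms is $O(n)$ by Theorem~\ref{thm:small}(a) with $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $i=\lfloor\log c\rfloor$. The upper bound follows from the $i$-th term in Theorem~\ref{thm:profile}(a), since $\tau_P$ is nonincreasing. For the lower bound, use Theorem~\ref{thm:profile}(b) with $t_i=(n/2^i)^{1/q}$ and all other terms zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Apply Theorem~\ref{thm:profile}(b) with $t_i=\kappa\,(n/(2^ii^{1+\gamma}))^{1/q}$, for a small constant $\kappa$. If the statement held for $\gamma=0$, the sum in Theorem~\ref{thm:profile}(a) would be $\Omega(n\log\log n)$.
\end{proof}

\section{Lower bounds for stretch close to one}\label{sec:small}

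For $x,y,z\in\R^d$ with $x\ne y$, let $\ex(x,z,y)=|z-x|+|y-z|-|y-x|$. With $\theta=(y-x)/|y-x|$, we have
\begin{equation}\label{eq:excess}
\ex(x,z,y)=\big(|z-x|-\langle z-x,\theta\rangle\big)+\big(|y-z|-\langle y-z,\theta\rangle\big),
\end{equation}
and both terms are nonnegative. If $\ex(x,z,y)>\eps|y-x|$ for all $z\in P\setminus\{x,y\}$, then $xy$ is an edge of every $(1+\eps)$-spanner of $P$. The following lemma turns many such edges into large treewidth.

\begin{lemma}\label{lem:thick}
Let $H$ be a graph of maximum degree $O(1)$ with no isolated vertex. Let $G$ be a graph with disjoint $m$-element vertex sets $A_u$, $u\in V(H)$. Suppose that for every edge $uv$ of $H$, at most $m^2/100$ pairs in $A_u\times A_v$ are non-edges of $G$. Then $\w(G)=\Omega(m\cdot\w(H))$.
\end{lemma}

\begin{proof}
Let $W\subseteq V(H)$, and let $S$ be a $\frac12$-separator of $\bigcup_{u\in W}A_u$ in $G$ with $|S|\le\w(G)$. Call $u$ \emph{hit} if $|A_u\cap S|\ge m/10$. Let $S'$ consist of the hit vertices and their neighbors, so that $|S'|=O(\w(G)/m)$.

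Consider an edge $uv$ with neither end hit. From $A_u$ and $A_v$, discard the vertices of $S$ and the vertices with more than $m/10$ non-neighbors on the other side. At least $4m/5$ vertices remain on each side. Any two of them on the same side have a remaining common neighbor, so they all lie in one component of $G-S$.

Consequently, for each component $F$ of $H-S'$, a single component of $G-S$ contains at least $4m/5$ vertices of every $A_u$ with $u\in F$. This gives $|F\cap W|\le\frac58|W|$. By Fact~\ref{fact:sep}, $\w(H)=O(\w(G)/m)$.
\end{proof}

\subsection{One stretch: flat clusters on a crossbar}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Put $M=\min\{n,\eps^{-\mu}\}$ and $t=(n/M)^{1/q}\ge1$. The claimed bound is $\Omega(Mt)$. Let $\kappa>0$ be a small constant. If $\kappa M<1$, the bound follows from Theorem~\ref{thm:single} with $c=2$. Otherwise, let $m=2^{k(d-1)}$ be the largest power of $2^{d-1}$ not exceeding $\kappa M$.

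Take the product of $d-1$ copies of the first $2^k$ elements of $C(\mu/(d-1))$. It has $m$ points, is $1$-separated, and has diameter $O(m^{1/\mu})$ and dimension at most $\mu$. So it has a similar copy $Y$ that is $\Omega(m^{-1/\mu})$-separated, lies in the hyperplane $x_1+\cdots+x_d=0$, and is within distance $1/(16d)$ of the origin.

Let $P_0$ be the union of the clusters $A_u=u+Y$ over the vertices $u$ of $\Gamma(t)$. It has $O(mt^q)=O(\kappa n)$ points. It has dimension at most $\delta$: use coverings of $X$ at scales above $1$, coverings of $Y$ at scales below $1$, and the bound $O(r^\delta s^{-\mu})=O((r/s)^\delta)$ when $s\le1\le r$. Add distant collinear points to obtain a set $P$ of exactly $n$ points.

Let $uv$ be an edge of $\Gamma(t)$, and let $x\in A_u$ and $y\in A_v$. The direction $\theta$ of $y-x$ is within $1/(4d)$ of a signed coordinate vector. The projection of a coordinate vector onto our hyperplane has length $\sqrt{1-1/d}\le1-1/(2d)$. Hence $\langle a,\theta\rangle\le(1-1/(4d))|a|$ for every vector $a$ in the hyperplane. By \eqref{eq:excess}, every $z\in(A_u\cup A_v)\setminus\{x,y\}$ has $\ex(x,z,y)=\Omega(m^{-1/\mu})$. Every $z\in P$ outside these two clusters has $\ex(x,z,y)\ge1/2$.

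Since $m^{-1/\mu}\ge\kappa^{-1/\mu}\eps$, all these values exceed $2\eps\ge\eps|y-x|$ when $\kappa$ is small. So every $(1+\eps)$-spanner $G$ contains all edges between $A_u$ and $A_v$. Lemma~\ref{lem:thick} gives $\w(G)=\Omega(mt)=\Omega(Mt)$.
\end{proof}

\subsection{All stretches: a crossbar with random gaps}

From now on $\delta<d-1$. In particular, $d\ge3$ and $\alpha<1$.

\paragraph{Construction.}
Put $\Lambda=50d$. Fix an integer $N\ge2$ so large that $\lambda=(2N)^{1/\alpha}\ge16\Lambda N$, and let $L_j=\lceil\lambda^j\rceil$. Note that $(2N)^{d-1}=\lambda^{\delta-1}$. Given $k\ge1$, we will choose integer vectors $a_j\in[20L_j,40L_j)^d$ for $j=0,\ldots,k-1$, in this order. For each coordinate $f$, let $C_f$ be the set of sums
\begin{equation}\label{eq:digits}
\sum_{j=0}^{k-1}\big(\omega_j\,a_{j,f}+\nu_j\cdot4\Lambda L_j\big),\qquad \omega_j\in\{0,1\},\quad \nu_j\in\{0,\ldots,N-1\}.
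\end{equation}
The $2N$ values of the $j$-th term are $20L_j$-separated and are at most $(4\Lambda N-1)L_j$. Also, $\sum_{l<j}4\Lambda NL_l<L_j$. So fixing the terms of index at least $j$ divides $C_f$ into pieces of diameter less than $L_j$, at mutual distance at least $L_j$. Each piece for $j+1$ consists of $2N=\lambda^\alpha$ pieces for $j$. Thus $C_f$ has dimension at most $\alpha$, with a constant that does not depend on $k$ or on the vectors $a_j$.

Write $Z[E_f]$ for the set of integer points of $X(E_1,\ldots,E_d)$. Let $Z=Z[C_f]$ and $P_0=Z\cap[0,L_k)^d$. Then $P_0$ has dimension at most $\delta$, and $|P_0|\le2d\lambda^{k\delta}$.

\paragraph{Choosing the gaps.}
Fix $j$, and write $L=L_j$ and $a=a_j$, with coordinates $a^1,\ldots,a^d$. Let $C_f^-\subset[0,L)$ be the set of sums of the terms of index less than $j$ in \eqref{eq:digits}. It depends only on the vectors already chosen. Put
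\[
Z^-=Z[C_f^-],\qquad Z^a=Z[C_f^-+\{0,a^f\}],\qquad m=L\,(2N)^{j(d-1)}=\Theta(L^\delta).
\]
Let $\Pi$ be the set of pairs $(x,x')\in Z^-\times Z^-$ with $\|x\|_\infty\le3\Lambda L$ and $\|x-x'\|_\infty\le3L$. By the dimension bound, $|\Pi|=O(m^2)$. Given $\xi>0$, call such a pair \emph{blocked} if $\ex(x,z,x'+a)\le\xi$ for some $z\in Z^a\setminus\{x,x'+a\}$.

\begin{lemma}\label{lem:random}
There is a constant $\xi\in(0,1)$ such that, whenever $L\ge1/\xi$, some choice of $a$ leaves at most $m^2/100$ pairs of $\Pi$ blocked.
\end{lemma}

\begin{proof}
Choose $a$ uniformly at random. Assume $\xi\le1/(100d)$; the implied constants below do not depend on $\xi$. It suffices to show that a fixed pair $(x,x')\in\Pi$ is blocked with probability $O(\xi^{(d-1-\delta)/2})$.

Rename the coordinates so that $x$ lies on a row of $Z^-$ of direction $1$, and condition on $a^1$. Put $y=x'+a$ and $\theta=(y-x)/|y-x|$. All coordinates of $y-x$ lie in $[17L,43L]$. For $f\ge2$ we have $0\le x_f<L$ and $y_f\le a^f+4L$.

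Suppose that $z$ blocks the pair. Let $x+t(y-x)$ be the point of the segment $xy$ nearest to $z$, and let $h$ be its distance from $z$. Then $(|y-x|+\xi)^2\ge|y-x|^2+4h^2$, so $h\le L$. For $f\ge2$ it follows that
\[
z_f\in C_f^-\ \Longrightarrow\ t\le\tfrac2{17},\qquad\qquad z_f\in C_f^-+a^f\ \Longrightarrow\ t\ge\tfrac{12}{17}.
\]
So these two cases cannot both occur among the coordinates $f\ge2$. Hence $z\in Y\cup(Y+a')$, where $a'=(0,a^2,\ldots,a^d)$ and $Y$ is the set of integer points of $X(C_1^-+\{0,a^1\},C_2^-,\ldots,C_d^-)$.

The set $V=(Y-x)\cup(y-a'-Y)$ consists of integer points and has dimension at most $\delta$. It does not depend on $a'$, because $y-a'$ does not. By \eqref{eq:excess}, if the pair is blocked, then some $v\in V$ with $1\le|v|=O(L)$ satisfies $|v|-\langle v,\theta\rangle\le\xi$. Equivalently,
\begin{equation}\label{eq:cap}
\big|\theta-v/|v|\big|\le\sqrt{2\xi/|v|}.
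\end{equation}

Let $r\geq 1$ be a power of two with $r=O(L)$, and put $\phi=\sqrt{\xi/r}$. The vectors $v\in V$ with $r\le|v|<2r$ are covered by $O(\phi^{-\delta})$ balls of radius $\phi r$. For the vectors in one such ball, \eqref{eq:cap} confines $\theta$ to a set of diameter $O(\phi)$.

Now $y-x=(y_1-x_1)\,\theta/\theta_1$, where $y_1-x_1=O(L)$ is fixed and $\theta_1=\Omega(1)$. So the corresponding values of $a'$ form a set of diameter $O(\phi L)$. Since $L\ge1/\xi$, we have $\phi L=\Omega(1)$, and this set has probability $O(\phi^{d-1})$. In total, the pair is blocked with probability
\[
\sum_{r=1,2,4,\ldots}O\big((\xi/r)^{(d-1-\delta)/2}\big)=O\big(\xi^{(d-1-\delta)/2}\big).\qedhere
\]
\end{proof}

We choose $a_j$ by Lemma~\ref{lem:random} when $L_j\ge1/\xi$, and arbitrarily otherwise.

\begin{lemma}\label{lem:scale}
Let $P$ consist of $P_0$ and of points at distance more than $\Lambda L_k$ from $P_0$. If $j<k$ and $1/\xi\le L_j\le\xi/(\Lambda\eps)$, then $\tau_P(1+\eps)=\Omega(\lambda^j\lambda^{k(\delta-1)})$.
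\end{lemma}

\begin{proof}
Keep the notation above, and write $C_f=C_f^-+\{0,a^f\}+C_f^+$, where $C_f^+$ collects the remaining summands of \eqref{eq:digits}. The set $C_f^+$ is $4\Lambda L$-separated and has $(2N)^{k-j}/2$ elements. Put $Z^0=Z[C_f^-+C_f^+]$. Both $Z^0$ and $Z^0+a$ lie in $Z$. They are disjoint, since for $d\ge3$ any two rows have a coordinate that is fixed along both.

\emph{The blocks.} Insert integers between the elements of $C_f^+$ to obtain a set $D_f$ whose consecutive elements differ by between $L$ and $2L$. Let $H$ be the graph on the points of $D_1\times\cdots\times D_d$ that lie on $X(C_1^+,\ldots,C_d^+)$, in which consecutive points on a row are adjacent. It is a subdivided grid, so $\w(H)=\Omega(\lambda^{(k-j)(\delta-1)})$ by Fact~\ref{fact:grid}. For each vertex $u$, choose the direction $e$ of a row through it, and put
\[
A_u=u+\{x\in\Z^d: 0\le x_e<L,\ x_f\in C_f^-\text{ for }f\ne e\}\subset Z^0 .
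\]
The sets $A_u$ and $A_u+a$, over all $u$, are disjoint $m$-element subsets of $P_0$.

\emph{The forced edges.} Let $u$ and $v$ be equal or adjacent in $H$. Let $x\in A_u$, $x'\in A_v$ and $y=x'+a$. Then $\|x-x'\|_\infty\le3L$ and $|y-x|\le43\sqrt d\,L$, so $\eps|y-x|\le\xi$. Suppose that $xy$ is not an edge of a given $(1+\eps)$-spanner $G$. Then some $z\in P\setminus\{x,y\}$ has $\ex(x,z,y)\le\xi$. Since $|z-x|\le|y-x|+1$, we have $z\in P_0$, and $x,x',z$ all lie in the cube $U=u+[-\Lambda L,\Lambda L]^d$.

For each $f$, let $p_f$ be an element of $C_f^+$ nearest to $u_f$. For every other element $p'\in C_f^+$ we have $|p'-u_f|\ge2\Lambda L$, so the set $p'+C_f^-+\{0,a^f\}\subset p'+[0,41L)$ misses the interval $[u_f-\Lambda L,u_f+\Lambda L]$. With $p=(p_1,\ldots,p_d)$, this gives
\[
Z\cap U=(p+Z^a)\cap U,\qquad Z^0\cap U=(p+Z^-)\cap U .
\]
If $|u_f-p_f|>2\Lambda L$, replace $p_f$ by $u_f-2\Lambda L$. The two identities remain valid, because $p_f+[0,41L)$ misses the same interval both before and after the change.

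Now $\|u-p\|_\infty\le2\Lambda L$, and $p$ depends only on $u$. The pair $(x-p,x'-p)$ belongs to $\Pi$ and is blocked by $z-p$. By the choice of $a$, at most $m^2/100$ pairs in $A_u\times(A_v+a)$ are non-edges of $G$.

\emph{The treewidth.} Let $H'$ have the vertices $(u,0)$ and $(u,1)$ for $u\in V(H)$, where $(u,0)$ is adjacent to $(v,1)$ if $u$ and $v$ are equal or adjacent. Then $H$ is a minor of $H'$. Apply Lemma~\ref{lem:thick} to $H'$, with the sets $A_u$ and $A_u+a$. We obtain $\w(G)=\Omega(\lambda^{j\delta}\lambda^{(k-j)(\delta-1)})=\Omega(\lambda^j\lambda^{k(\delta-1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(c)]
We may assume that $n$ exceeds a suitable constant. Take the largest $k$ with $2d\lambda^{k\delta}\le n/2$, so that $\lambda^k=\Theta(n^{1/\delta})$ and $|P_0|\le n/2$.

In the given sequence, raise $t_1$ to $n^{1/q}$ and then divide all terms by $6$. The new sequence satisfies $\sum_i2^it_i^q\le n/2$. Section~\ref{sec:lower} gives a set $P_1$ of $n-|P_0|$ points for this sequence. Translate it to distance more than $\Lambda L_k$ from $P_0$, and let $P=P_0\cup P_1$. This set has $n$ points and dimension at most $\delta$. As a superset of $P_1$, it satisfies the conclusion of Theorem~\ref{thm:profile}(b), and also $\tau_P(2)=\Omega(n^{1-1/\delta})$.

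Let $0<\eps\le1$ and $M=\min\{n^{1/\delta},1/\eps\}$. We must show that $\tau_P(1+\eps)=\Omega(Mn^{1-1/\delta})$. If $M$ is below a suitable constant, this follows from $\tau_P(1+\eps)\ge\tau_P(2)$. Otherwise, the largest $j<k$ with $L_j\le\xi/(\Lambda\eps)$ satisfies $\lambda^j=\Theta(M)$ and $L_j\ge1/\xi$, and Lemma~\ref{lem:scale} gives the bound.
\end{proof}

\end{document}
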